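\documentclass[aps,pre,amsmath,amssymb,preprint]{revtex4-2}

\newcommand{\m}[1]{\left\langle #1 \right\rangle}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\Secref}[1]{Sec.~\ref{#1}}
\newcommand{\Appref}[1]{App.~\ref{#1}}

\begin{document}

\title{Power spectra of semiperiodic pulses with correlated waiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power spectral density of a semiperiodic pulse train is usually modeled either by independent jitter or by independent waiting times. Here it is derived exactly for waiting times given by a causal linear filter acting on independent, non-lattice random variables of finite variance. The waiting times may be non-normal, long-range correlated and negative, subject to a mild bound on the variance of their sums. If this variance is bounded, the spectrum contains a Dirac comb with explicit masses. If it is unbounded, however slowly it grows, the comb is removed completely. There is never a singular continuous part. Replacing the waiting times by normal ones is shown to give an error of the order of the square root of their coefficient of variation, uniformly over filters and observation times, and this order is sharp. For waiting times with a power-law spectrum $\omega^\alpha$, the pulse train is shown to inherit this spectrum at low frequencies for $-1<\alpha<4$, while for $\alpha\geq4$ it saturates at an explicit multiple of $\omega^4$. For $|\alpha|<1$, the weakly broadened harmonics have universal stable line shapes.
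\end{abstract}

\maketitle

\section{Introduction}

Bursts in nonlinear systems often recur at nearly, but not exactly, equal intervals. The power spectral density (PSD) then shows a few harmonics on a continuous background. Such signals may be described as a superposition of pulses, and the PSD is classical when the pulses are independently displaced from periodic positions (jitter) or separated by independent waiting times (renewal) \cite{lukes,beutler,lowen,baake}.

Theodorsen, Decristoforo and Garcia \cite{tdg} compared these two cases, showing that jitter reduces the masses of the Dirac comb while renewal broadens it. They further argued, from simulations and a plausibility argument, that negative waiting times are admissible and that normal waiting times give a good approximation to the spectrum. For waiting times given by fractional Gaussian noise with Hurst exponent $H$, they observed numerically a low-frequency law $\omega^{1-2H}$.

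Some of these questions have been treated rigorously. Point processes with independent steps of either sign were studied by Daley and Oakes \cite{oakes}, and particular moving-average models by Lawrance and Lewis \cite{lawrance}. Closest to the present work, Thomassey, Lachi\`eze-Rey and Shapira \cite{tls} obtained the spectrum of a point process displaced by fractional Brownian motion and proved the $\omega^{1-2H}$ law for the one-dimensional lattice. They left open the problem of finding the spectrum when the variance of the displacement grows slowly. Gabrielli \cite{gabrielli} predicted that stationary Gaussian displacements cannot give a decay faster than $\omega^4$. Lotz and Klatt \cite{lotz} proved a band-averaged form of this in one dimension, along with general upper bounds based on a Taylor expansion in the displacement.

This contribution treats non-normal waiting times with general linear correlations. It provides (1) one exact formula containing jitter, renewal and fractional Gaussian noise as special cases, (2) a necessary and sufficient condition for the removal of the comb, (3) a condition under which negative waiting times are admissible, and an example where they are not, (4) the sharp error of the normal approximation, and (5) the line shapes and the pointwise low-frequency law, with its exact range of validity. The first two results settle the open problem of Ref.~\onlinecite{tls} for the one-dimensional lattice with purely nondeterministic increments. All results are analytical.

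The model and its exact PSD are presented in \Secref{sec:psd}. The normal approximation, the harmonics and the low-frequency spectrum are discussed in \Secref{sec:dev}, and conclusions are given in \Secref{sec:concl}. The proofs are collected in the appendices.

\section{The power spectral density for correlated waiting times}\label{sec:psd}

\subsection{Definition of the stochastic model}

We consider the process
\begin{equation}
\Phi(t)=\sum_{k=-\infty}^{\infty}A_k\,\phi\left(\frac{t-t_k}{\tau_k}\right),
\end{equation}
where $\phi$ is integrable and square integrable, with Fourier transform $\varphi$. The pairs $(A_k,\tau_k)$ are independent and identically distributed (iid), independent of the arrivals, and $\m{A^2(\tau+\tau^2)}<\infty$. Time is measured in units of the mean waiting time, and the waiting times $w_k=t_k-t_{k-1}$ are
\begin{equation}\label{eq:model}
w_k=1+\sum_{m=0}^\infty a_m\xi_{k-m},\qquad 0<\sigma^2=\sum_{m=0}^\infty a_m^2<\infty .
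\end{equation}
The innovations $\xi_j$ are iid with zero mean, unit variance and characteristic function $\chi$. Thus $\sigma$ is the coefficient of variation. We do not require $w_k>0$.

Let $b_m=a_0+\dots+a_m$ be the step response of the filter, with $b_m=0$ for $m<0$. The sums of waiting times $s_k=t_k-t_0$ and their variance are
\begin{equation}\label{eq:sk}
s_k=k+\sum_j(b_{k-j}-b_{-j})\xi_j,\qquad V(k)=\sum_m(b_{m+k}-b_m)^2 .
\end{equation}
Note that $V(k)\leq\sigma^2k^2$. Two assumptions are made:
\begin{itemize}
\item[(A1)] $|\chi(x)|<1$ for $x\neq0$, that is, $\xi$ is not confined to a lattice.
\item[(A2)] $V(k)\leq C_0k^{2H}$ for all $k\geq1$, for some $C_0$ and some $0<H<1$.
\end{itemize}
Renewal corresponds to constant $b_m$ for $m\geq0$, and jitter to $b_m=0$ for $m\geq1$. By the Wold decomposition, every stationary normal sequence with unit mean and a log-integrable spectral density has the form \eqref{eq:model}.

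\subsection{The finite-time power spectral density}

The time origin is chosen to make the arrivals stationary, as described in \Appref{app:stat}. Their finite-time PSD is then
\begin{equation}\label{eq:ST}
\sS_T(\omega)=\frac1T\m{\Big|\sum_{0<t_k\leq T}e^{-\rmi\omega t_k}\Big|^2}
=\sum_{k}\m{\left(1-\frac{|s_k|}{T}\right)_{+}e^{\rmi\omega s_k}},
\end{equation}
where $x_+=\max(x,0)$. It exists provided that
\begin{equation}\label{eq:U}
U=\sum_k\Prob(|s_k|\leq1)<\infty .
\end{equation}
As $T\to\infty$ it converges to a positive measure $\sS$, and the convergence is pointwise wherever $\sS$ has a continuous density. The pulses enter in the standard way \cite{bremaud},
\begin{equation}
\sS_\Phi(\omega)=\m{|A\tau\varphi(\tau\omega)|^2}+\left|\m{A\tau\varphi(\tau\omega)}\right|^2\left[\sS(\omega)-1\right],
\end{equation}
so it remains to find $\sS$.

\subsection{The exact spectrum}

For $m\geq0$, define
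\begin{gather}
\Pi_m(\omega)=\prod_{j=0}^{m-1}\chi(\omega b_j),\qquad P_m=\sum_{l\geq1}(b_{m+l}-b_l)\xi_{-l},\\
g_m(\omega)=\Pi_m(\omega)\,e^{\rmi\omega P_m}\left[e^{\rmi\omega b_m\xi_0}-\chi(\omega b_m)\right].\label{eq:g}
\end{gather}
Up to a phase, $g_m$ is the change in the predicted value of $e^{\rmi\omega s_m}$ when $\xi_0$ becomes known. The main result, proved in \Appref{app:exact}, is the following.

\emph{Under (A1) and (A2), \Eqref{eq:U} holds and}
\begin{equation}\label{eq:main}
\sS(\omega)=2\pi\sum_{n=-\infty}^\infty W(2\pi n)\,\delta(\omega-2\pi n)+\sS_{\mathrm c}(\omega),
\end{equation}
\emph{where $\sS_{\mathrm c}$ is a locally integrable function and}
\begin{equation}\label{eq:Sc}
W(\omega)=\prod_{m=0}^\infty|\chi(\omega b_m)|^2,\qquad
\sS_{\mathrm c}(\omega)=\lim_{M\to\infty}\m{\Big|\sum_{m=0}^{M-1}e^{\rmi\omega m}g_m(\omega)\Big|^2}.
\end{equation}
\emph{The limit holds in $L^1$ on every compact interval not containing $\omega=0$. If $V$ is unbounded, $W(\omega)=0$ for all $\omega\neq0$. If $V$ is bounded, $W(\omega)>0$ unless one of its factors vanishes.}

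The average in \Eqref{eq:Sc} is explicit, since
\begin{equation}
\m{g_mg_n^*}=\Pi_m\Pi_n^*\left[\chi(\omega b_m-\omega b_n)-\chi(\omega b_m)\chi^*(\omega b_n)\right]\prod_{l\geq1}\chi(\omega b_{m+l}-\omega b_{n+l}).
\end{equation}
Writing a spectral density as the mean square of a series of martingale differences is an idea from the theory of stationary sequences \cite{peligrad}. The difficulty here is that the sequence $e^{\rmi\omega s_k}$ is not stationary and itself depends on the frequency.

\subsubsection{Removal of the Dirac comb}

From \Eqref{eq:sk}, $\sum_{m<k}b_m^2\leq V(k)\leq4\sum_mb_m^2$. Hence $V$ is bounded if and only if $\sum_m b_m^2<\infty$. In that case the arrivals are periodic with the stationary, possibly correlated jitter $\sum_mb_m\xi_{k-m}$, and $W$ is its Debye--Waller factor. In every other case only the delta function at zero frequency remains. This includes variances that grow logarithmically or more slowly, and variances that are unbounded without tending to infinity.

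\subsubsection{Jitter and renewal}

For independent jitter only $g_0$ is nonzero, so $W=|\chi(\omega b_0)|^2$ and $\sS_{\mathrm c}=1-W$. For renewal arrivals $P_m=0$, and the series is geometric with ratio $\psi_w=e^{\rmi\omega}\chi(\sigma\omega)$. This gives
\begin{equation}
\sS_{\mathrm c}=\frac{1-|\psi_w|^2}{|1-\psi_w|^2}=\mathrm{Re}\left[\frac{1+\psi_w}{1-\psi_w}\right].
\end{equation}
These are the two spectra of Ref.~\onlinecite{tdg}, including the zero-frequency term and with no restriction on the order of the arrivals.

\subsubsection{Negative waiting times}

By \Eqref{eq:main}, negative waiting times are admissible whenever (A1) and (A2) hold. With correlations, a finite mean and variance alone are not enough. Take normal waiting times with covariance $\delta_{k0}+1/\ln\ln(16+|k|)$. The second term is convex and decreases to zero, so it has a nonnegative spectral density \cite{zygmund}. The total spectral density is then at least one, and \Eqref{eq:model} applies. Since $k^2/\ln\ln(16+k)\leq V(k)\leq2k^2$, the normal density gives
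\begin{equation}
\Prob(|s_k|\leq1)\geq k^{-1}(\ln k)^{-2/3}
\end{equation}
for large $k$. Thus $U=\infty$ and the PSD does not exist.

\section{Deviations from periodicity}\label{sec:dev}

\subsection{The normal approximation}

Let $\sS_T^{\mathcal N}$ be the finite-time PSD for normal waiting times with the same mean and covariance as $w_k$. The following is proved in \Appref{app:normal}.

\emph{If $\m{|\xi|^3}<\infty$ and (A2) holds with $C_0=1$, then for all $T\geq1$ and $\omega\geq1$,}
\begin{equation}\label{eq:normal}
\frac1T\left|\sS_T(\omega)-\sS_T^{\mathcal N}(\omega)\right|\leq C\sqrt{\omega\sigma},
\end{equation}
\emph{where $C$ depends only on $H$ and the distribution of $\xi$. The exponent $1/2$ cannot be increased for any distribution with $\m{\xi^3}\neq0$.}

The normalization $T$ is the height of a harmonic for strictly periodic pulses. On this scale, the $n$th harmonic is reproduced with an error of order $\sqrt{n\sigma}$, whatever the filter and the frequency resolution.

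Some structure in the waiting times is needed for such a statement. Consider $w_k=1+\eta_k+\eta_{k-1}+X_k-X_{k-1}$, where all variables are independent with zero mean and the same small variance $v$, $\eta_k\in\{0,\pm1\}$, and $X_k$ is normal. These waiting times are uncorrelated, so their normal approximation is a renewal process. However, $s_k=X_k-X_0$ modulo one, and the whole comb survives with masses $2\pi e^{-4\pi^2n^2v}$.

\subsection{Power-law correlated waiting times}

For pointwise results we take filters of the form
\begin{equation}\label{eq:frac}
a(z)=\sum_ma_mz^m=(1-z)^{-d}G(z),\qquad d<\tfrac12,
\end{equation}
where $G(z)=\sum_{m\geq0}\gamma_mz^m$ has real coefficients $\gamma_m=O(m^{-2})$ and $G(1)\neq0$. We also assume
\begin{itemize}
\item[(A3)] $\m{\xi^4}<\infty$ and $\limsup_{x\to\infty}|\chi(x)|<1$.
\end{itemize}
The second condition implies (A1) and holds whenever $\xi$ has a density. The spectrum of the waiting times is
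\begin{equation}
\sS_w(\omega)=|a(e^{\rmi\omega})|^2\sim G(1)^2\omega^\alpha,\qquad\alpha=-2d,
\end{equation}
as $\omega\to0^+$. This class satisfies (A2). It contains the fractionally integrated autoregressive moving-average processes \cite{hosking} and fractional Gaussian noise. The results below are proved in \Appref{app:frac}, where $\sS_{\mathrm c}$ is shown to be continuous in the frequency ranges concerned.

\subsubsection{The shape of the harmonics}

Let $|d|<1/2$ and $H=d+1/2$, and multiply the filter by $\epsilon>0$. Then $V(k)\sim v\epsilon^2k^{2H}$ with $v=G(1)^2/[\Gamma(2H+1)\sin\pi H]$. Define the width $\nu_n=(2\pi^2n^2v\epsilon^2)^{1/(2H)}$ for $n\geq1$.

\emph{For each fixed $x$, as $n\epsilon\to0$,}
\begin{equation}\label{eq:line}
\nu_n\,\sS_{\mathrm c}(2\pi n+\nu_nx)\to\int_{-\infty}^\infty\rmd y\,e^{\rmi xy-|y|^{2H}} .
\end{equation}

The line is a symmetric stable density of index $2H$, irrespective of the distribution of $\xi$. For normal waiting times this is the classical line shape of Gaussian phase noise \cite{anderson}. The peak height is $2\Gamma[1+1/(2H)]/\nu_n\propto n^{-1/H}$. For renewal arrivals it reduces to $4/(2\pi n\sigma)^2$, as found for normal waiting times in Ref.~\onlinecite{tdg}.

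\subsubsection{The low-frequency spectrum}

\emph{For $-1<\alpha<4$,}
\begin{equation}\label{eq:low}
\lim_{\omega\to0}\frac{\sS_{\mathrm c}(\omega)}{\sS_w(\omega)}=1 .
\end{equation}
\emph{For $\alpha\geq4$,}
\begin{equation}\label{eq:floor}
\lim_{\omega\to0}\frac{\sS_{\mathrm c}(\omega)}{\omega^4}=\m{\left[G_*\xi-\tfrac12B_0(\xi^2-1)\right]^2}+\sum_{l\geq1}B_l^2>0,
\end{equation}
\emph{where $B_l=\sum_mb_mb_{m+l}$, $G_*=G(1)$ for $\alpha=4$, and $G_*=0$ for $\alpha>4$.}

The law proved in Ref.~\onlinecite{tls} is the special case of fractional Gaussian noise, where $\alpha=1-2H$ lies between $-1$ and $1$. Equation~\eqref{eq:low} removes normality and extends the range to $\alpha<4$, across the threshold $\alpha=1$ above which the comb appears. It fails for every $\alpha>4$. There the barrier of Refs.~\onlinecite{gabrielli,lotz} is attained pointwise, with a coefficient that depends on the kurtosis of $\xi$.

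\section{Conclusion}\label{sec:concl}

The PSD of a pulse train has been derived for linearly correlated waiting times of either sign. The distinction between jitter and renewal is a special case of a general alternative: the Dirac comb is attenuated if the variance of the summed waiting times is bounded, and removed otherwise.

The normal approximation holds for the leading harmonics with a sharp uniform error. For power-law correlations, the exponent of the waiting time spectrum can be read from the low-frequency slope of the arrival spectrum for $\alpha<4$, and also from the decay of the peak heights for $|\alpha|<1$.

The derivation relies on a causal linear filter and on pulse parameters that are independent of the arrivals. Nonlinear dependence between waiting times and correlations with the amplitudes are not covered.

\appendix

\section{Stationary arrivals and spectral measures}\label{app:stat}

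This appendix recalls standard Palm theory \cite{dvj} in a form that allows negative waiting times. By the ergodic theorem $s_k/k\to1$ as $k\to\pm\infty$. Hence $L_k=\min_{l\geq k}s_l$ is nondecreasing and $L_k/k\to1$. Its increments are stationary and therefore have unit mean.

Give $(\xi,t)$ the probability distribution $\Prob(\rmd\xi)\,\rmd t$ on $L_0\leq t<L_1$, and set $t_k=s_k-t$. This is the suspension of the shift $\theta$ of the innovations under the roof $L_1-L_0$, so $N=\sum_k\delta_{t_k}$ is stationary. Shifting the index in the $k$th term, and using that the intervals $[L_{-k},L_{1-k})$ tile the line, gives the Campbell formula
\begin{equation}\label{eq:campbell}
\m{\sum_kf(t_k,\theta^k\xi)}=\int\rmd t\,\m{f(t,\xi)},\qquad f\geq0 .
\end{equation}
Here and below, functions of $\xi$ alone are averaged with respect to $\Prob$. Equation~\eqref{eq:campbell} gives \Eqref{eq:ST} and shows that the correlation measure of $N$ is the sum of the distributions of the $s_k$. Also $\m{N((0,1])^2}=\sS_1(0)\leq U$.

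Let $F$ be a stationary signed random measure whose total variation is locally square integrable. Its correlation measure has a positive Fourier transform $\sS_F$, and $\sS=\sS_N$. For jointly stationary $F$ and $F'$, the Cauchy--Schwarz inequality for the cross spectrum gives
\begin{equation}\label{eq:mink}
\left|\sS_{F+F'}(B)^{1/2}-\sS_F(B)^{1/2}\right|\leq\sS_{F'}(B)^{1/2}
\end{equation}
for bounded Borel sets $B$.

The function $\sS_T$ is the convolution of $\sS$ with the Fej\'er kernel $(1-\cos T\omega)/(\pi T\omega^2)$. Taking $T=1$ shows that $\sS(J)\leq CU$ for every unit interval $J$, and the convergence stated in \Secref{sec:psd} follows. Finally, $N((0,T])/T\to1$ almost surely, and hence in mean square by the mean ergodic theorem. Thus $\sS(\{0\})=\lim2\pi\sS_T(0)/T=2\pi$.

\section{Estimates for sums of innovations}\label{app:est}

In the following, $C$ and $\kappa$ denote positive constants that may change from line to line, $x\lesssim y$ means $x\leq Cy$, and $\Delta x_m=x_{m+1}-x_m$. In this appendix the constants depend only on the distribution of $\xi$.

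Let $X=\sum_jc_j\xi_j$, with $v=\sum_jc_j^2<\infty$ and $\sum_j(\Delta c_j)^2\leq\lambda^2$. For $X=s_k-k$ we may take $\lambda=2\sigma$. Telescoping $c_i^2$ gives an inequality of Ibragimov's type \cite{ibragimov},
\begin{equation}\label{eq:max}
c_i^2\leq2\lambda\Big(\sum_{j\leq i}c_j^2\Big)^{1/2}\leq2\lambda\sqrt v .
\end{equation}

\subsection{The characteristic function}

We claim that
\begin{equation}\label{eq:cf}
\left|\m{e^{\rmi\omega X}}\right|\leq e^{-\omega^2v/4}+Ce^{-\kappa/(\omega\lambda)^2}.
\end{equation}
Choose $0<x_0\leq1$ such that $|\chi(x)|\leq e^{-x^2/4}$ for $|x|\leq x_0$. If all $|\omega c_j|\leq x_0$, the first term is a bound. If $|\omega|\lambda>x_0/2$, the second term exceeds one for a suitable $C$. Otherwise, let $i$ be the first index with $|\omega c_i|>x_0$. Then $|\omega c_{i-1}|\geq x_0/2$, and \Eqref{eq:max} gives $\omega^2\sum_{j<i}c_j^2\geq x_0^4/(64\omega^2\lambda^2)$. The factors with $j<i$ then give the second term.

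\subsection{The return probability}

For $k\geq2T\geq2$,
\begin{equation}\label{eq:return}
\Prob(|k+X|\leq T)\lesssim\frac{\sqrt v}{k^2}\left[T+\lambda\sqrt{\ln(2+v)}\right].
\end{equation}
If $v\leq16\lambda^2$, this follows from Chebyshev's inequality. Otherwise write $X=X'+X''$, separating even and odd $j$. The two standard deviations differ by at most $\lambda$, so both are at least $\sqrt v/3$. Both parts satisfy \Eqref{eq:cf} with $2\lambda$ in place of $\lambda$.

Esseen's inequality \cite{petrov} bounds the probability of any interval of length $2\ell$ by $C\ell$ times the integral of the modulus of the characteristic function over $|\omega|\leq1/\ell$. Hence
\begin{equation}
\sup_x\Prob(|X'-x|\leq\ell)\lesssim\ell/\sqrt v+e^{-\kappa\ell^2/\lambda^2},
\end{equation}
and likewise for $X''$. For $\ell=T+\lambda\sqrt{\ln(2+v)/\kappa}$, the right-hand side is at most $2\ell/\sqrt v$. On the event in \Eqref{eq:return}, one of the parts has modulus at least $k/4$, which has probability at most $16v/k^2$. Given that part, the other must lie in an interval of length $2T$. Independence now gives \Eqref{eq:return}.

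Together with (A2), \Eqref{eq:return} implies $U<\infty$.

\section{Derivation of the exact spectrum}\label{app:exact}

Fix $M\geq1$ and let $Y_k=\sum_{m<M}b_m\xi_{k-m}$. Its distribution $\rho_M$ has characteristic function $\Pi_M$. Define
\begin{equation}
N_M=\sum_k\delta_{t_k-Y_k},\qquad F_M=N-\rho_M*N_M .
\end{equation}
Thus $N_M$ consists of the arrivals as predicted $M$ steps in advance. Constants may now depend on the filter and on a compact interval $J\subset(0,\infty)$, but not on $M$. Negative frequencies follow by symmetry.

\subsection{The predicted arrivals}

The train $N_M$ has the form \eqref{eq:model}, with $b_m$ replaced by zero for $m<M$. Its waiting times have variance at most $\sigma^2+b_M^2$. By \Eqref{eq:max} and (A2), $(b_{M+i}-b_M)^2\leq4\sigma\sqrt{V(i)}\lesssim i^H$. The variance of its sums is therefore at most
\begin{equation}
V(k)+\sum_{i=0}^{k-1}b_{M+i}^2\lesssim(1+b_M^2)\,k^{1+H}.
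\end{equation}
Since $H<1$, the bound \eqref{eq:return} is summable over $k$. By \Appref{app:stat}, $N_M$ is locally square integrable and
\begin{equation}\label{eq:NM}
\sS_{N_M}(J)\lesssim(1+|b_M|)^3 .
\end{equation}

\subsection{The spectrum of the prediction error}

By \Eqref{eq:campbell}, the correlation measure of $F_M$ is a sum over $k$ of finite signed measures with Fourier transforms $\m{Z_kZ_0^*}$, where
\begin{equation}
Z_k=e^{\rmi\omega s_k}-\Pi_Me^{\rmi\omega(s_k-Y_k)} .
\end{equation}
The sum converges absolutely on bounded sets, because $N+\rho_M*N_M$ is locally square integrable.

Let $E_j$ denote the conditional average given $\xi_i$, $i\leq j$, and take $n\leq\min(k,0)-M$. The variable $s_k-s_n-Y_k$ depends only on $\xi_i$ with $i\leq k-M$. Hence
\begin{equation}
Z_ke^{-\rmi\omega s_n}=(E_k-E_{k-M})e^{\rmi\omega(s_k-s_n)}=\sum_{j=k-M+1}^k(E_j-E_{j-1})e^{\rmi\omega(s_k-s_n)} .
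\end{equation}
For $j>n$, the coefficient of $\xi_j$ in $s_k-s_n$ is $b_{k-j}$. Moreover, $E_{j-1}(s_k-s_j)=k-j+P_{k-j}\circ\theta^j$. The $j$th term is therefore
\begin{equation}
e^{\rmi\omega E_{j-1}(s_j-s_n)}\,e^{\rmi\omega(k-j)}\,g_{k-j}\circ\theta^j ,
\end{equation}
where the first phase does not depend on $k$. Terms with different $j$ are orthogonal, so
\begin{equation}
\m{Z_kZ_0^*}=\sum_{\substack{0\leq m,m'<M\\ m-m'=k}}e^{\rmi\omega(m-m')}\m{g_mg_{m'}^*}.
\end{equation}
This vanishes for $|k|\geq M$. Summing over $k$ shows that $\sS_{F_M}$ has the density $\langle|\sum_{m<M}e^{\rmi\omega m}g_m|^2\rangle$.

\subsection{Unbounded variance}

Suppose that $\sum_mb_m^2=\infty$. We show that
\begin{equation}\label{eq:vanish}
(1+|b_M|)^3\sup_{\omega\in J}|\Pi_M(\omega)|^2\to0 .
\end{equation}
Let $q(x)=1-|\chi(x)|^2$, so that $|\Pi_M|^2\leq\exp[-\sum_{m<M}q(\omega b_m)]$. If $b$ is bounded, (A1) gives $q(\omega b_m)\geq\kappa b_m^2$ on $J$, and \Eqref{eq:vanish} follows.

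For unbounded $b$, note that $2q(x)=\langle|1-e^{\rmi x(\xi_0-\xi_1)}|^2\rangle$, which implies $q(x-y)\leq2q(x)+2q(y)$. By (A1), $q(\omega b_m)+q(\omega b_{m'})\geq\kappa$ on $J$ whenever $\sigma\leq|b_m-b_{m'}|\leq2\sigma$. The sequence $b$ starts from zero and moves in steps of size at most $\sigma$. Up to index $M$ it therefore contains a chain of at least $\max_{m\leq M}|b_m|/(2\sigma)-1$ such pairs, with each index used at most twice. Hence $|\Pi_M|^2\lesssim\exp(-\kappa\max_{m\leq M}|b_m|)$, and \Eqref{eq:vanish} follows again. In particular, $W(\omega)=0$ for $\omega\neq0$.

The spectrum of $N-F_M$ is $|\Pi_M|^2\sS_{N_M}$, whose mass on $J$ tends to zero by Eqs.~\eqref{eq:NM} and \eqref{eq:vanish}. By \Eqref{eq:mink}, $\sS_{F_M}(B)\to\sS(B)$ uniformly over Borel sets $B\subset J$. Thus $\sS$ is absolutely continuous on $J$, and the densities converge in $L^1(J)$. With $\sS(\{0\})=2\pi$, this proves Eqs.~\eqref{eq:main} and \eqref{eq:Sc}.

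\subsection{Bounded variance}

Suppose that $\sum_mb_m^2<\infty$. Since $q(x)\leq x^2$, the product $W$ is positive unless a factor vanishes. The points $t_k-\sum_{m\geq0}b_m\xi_{k-m}$ form a shifted unit lattice $N_\infty$.

For $M\geq0$, with $N_0=N$, let $\rho'_M$ be the distribution of $Y'_k=\sum_{m\geq M}b_m\xi_{k-m}$ and set $D_M=N_M-\rho_M'*N_\infty$. The $k$th term of the cross-correlation of $D_M$ and $N_\infty$ has Fourier transform $e^{\rmi\omega k}\langle e^{\rmi\omega Y'_k}-\langle e^{\rmi\omega Y'_k}\rangle\rangle=0$. Therefore
\begin{equation}\label{eq:orth}
\sS_{N_M}=\sS_{D_M}+2\pi\prod_{m\geq M}|\chi(\omega b_m)|^2\sum_n\delta(\omega-2\pi n).
\end{equation}
For a Schwartz function $f$ we have $\sum_k\m{f(k+Y'_k-Y'_0)}\to\sum_kf(k)$ as $M\to\infty$, since Chebyshev's inequality bounds the terms by $C/(1+k^2)$. Thus $\sS_{N_M}$ converges vaguely to the full comb. So does the last term in \Eqref{eq:orth}, and consequently $\sS_{D_M}(J)\to0$.

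Since $D_0=F_M+\rho_M*D_M$, \Eqref{eq:mink} shows as before that $\sS_{F_M}\to\sS_{D_0}$ in total variation on $J$. Equation~\eqref{eq:orth} with $M=0$, together with $\sS(\{0\})=2\pi$, completes the proof.

\section{Error of the normal approximation}\label{app:normal}

\subsection{The upper bound}

Write $\m{e^{\rmi\omega s_k}}=e^{\rmi\omega k}\Psi_k(\omega)$, and let $c_j=b_{k-j}-b_{-j}$ and $y=\omega\sqrt{V(k)}$. By \Eqref{eq:max}, $\max_j(\omega c_j)^2\leq4\omega\sigma y$.

If $4\omega\sigma y\leq x_0^2$, we replace the factors $\chi(\omega c_j)$ by normal ones, one at a time. Using $|\chi(x)-e^{-x^2/2}|\lesssim|x|^3$, the total error is at most
\begin{equation}
Ce^{-y^2/4}\sum_j|\omega c_j|^3\lesssim\sqrt{\omega\sigma}\,y^{5/2}e^{-y^2/4}.
\end{equation}
If $4\omega\sigma y>x_0^2$, \Eqref{eq:cf} bounds both characteristic functions by $Ce^{-\kappa/(\omega\sigma)^2}$. In either case
\begin{equation}\label{eq:be}
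\sup_k\left|\Psi_k(\omega)-e^{-\omega^2V(k)/2}\right|\lesssim\sqrt{\omega\sigma},
\end{equation}
with a constant depending only on the distribution of $\xi$.

Next, replace $|s_k|$ by $|k|$ in the weight in \Eqref{eq:ST}. For $|k|<2T$ the error is at most $\sqrt{V(k)}/T\leq\sigma|k|/T$, which sums to $O(\sigma T)$. For $|k|\geq2T$ it is at most $\Prob(|s_k|\leq T)$. Since $\sigma\leq1$ and $\sqrt{V(k)}\leq(\sigma|k|)^{3/4}|k|^{H/4}$, \Eqref{eq:return} shows that these terms sum to $O(\sigma^{3/4}T)$. Thus
\begin{equation}\label{eq:index}
\frac{\sS_T(\omega)}{T}=\frac1T\sum_{k}\left(1-\frac{|k|}{T}\right)_+e^{\rmi\omega k}\Psi_k(\omega)+O(\sigma^{3/4}).
\end{equation}
Subtracting the same relation for normal innovations and using \Eqref{eq:be} gives \Eqref{eq:normal}.

\subsection{Sharpness}

Let $f$ be smooth and supported in $(0,1)$, with $\int f^2<1/4$ and $\int(f')^3\neq0$. Take $b_m=L^{-1/2}f(m/L)$. For large $L$ we have $V\leq1$, and $\sigma$ is of order $1/L$. Put $\mu_p(y)=\int\rmd u\,[f(u+y)-f(u)]^p$. Uniformly for $|k|\leq L$ and bounded $\omega$, the expansion of $\ln\chi$ gives
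\begin{equation}
\Psi_k=e^{-\omega^2V(k)/2}\left[1-\frac{\rmi\omega^3\m{\xi^3}}{6\sqrt L}\mu_3(k/L)+o(L^{-1/2})\right].
\end{equation}
For $T=L$ and $\omega=2\pi+x/L$, \Eqref{eq:index} then yields
\begin{equation}
\sqrt L\,\frac{\sS_T-\sS_T^{\mathcal N}}{T}\to-\frac{\rmi(2\pi)^3\m{\xi^3}}{6}\int_{-1}^1\rmd y\,(1-|y|)\,\mu_3(y)\,e^{\rmi xy-2\pi^2\mu_2(y)} .
\end{equation}
Since $\mu_3(y)\sim y^3\int(f')^3$ as $y\to0$, this Fourier transform is nonzero for some $x$. The error is then of order $\sqrt\sigma$.

\section{Power-law filters}\label{app:frac}

\subsection{Properties of the filter}

The variance is
\begin{equation}
V(k)=\frac1{2\pi}\int_{-\pi}^\pi\rmd\omega\,\sS_w(\omega)\frac{\sin^2(k\omega/2)}{\sin^2(\omega/2)} .
\end{equation}
It is asymptotic to $vk^{2d+1}$ for $|d|<1/2$, and is $O(\ln k)$ for $d\leq-1/2$.

The $b_m$ are the Taylor coefficients of $b(z)=(1-z)^{-1-d}G(z)$. For $d\leq-1$ they are absolutely summable. For $-1<d<1/2$, convolving $\gamma_m=O(m^{-2})$ with the binomial coefficients gives
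\begin{equation}\label{eq:coef}
b_m\sim\frac{G(1)\,m^d}{\Gamma(1+d)},\qquad\Delta b_m=O(m^{d-1}),\qquad\Delta^2b_m=O(m^{d_+-2}).
\end{equation}
By (A3), $q(x)\geq\kappa\min(x^2,1)$. Summing over $m/2\leq j<m$ then gives, for this range of $d$ and all $\omega>0$,
\begin{equation}\label{eq:Pi}
|\Pi_m(\omega)|\lesssim\exp[-\kappa\min(z_m^2,m)],\qquad z_m=\omega m^{d+1/2}.
\end{equation}

For fractional Gaussian noise with $H=d+1/2$, the spectrum is $\sS_w=|2\sin(\omega/2)|^{-2d}f(\omega)$ with $f\propto|2\sin(\omega/2)|^{2H+1}\sum_j|\omega+2\pi j|^{-2H-1}$. The function $f$ is positive and $f'$ has bounded variation, so $\ln f$ has Fourier coefficients $\ell_m=O(m^{-2})$. Sequences with this decay form a Banach algebra under convolution. Hence $G(z)=\exp(\ell_0/2+\sum_{m\geq1}\ell_mz^m)$, for which $|G(e^{\rmi\omega})|^2=f(\omega)$, satisfies the conditions of \Eqref{eq:frac}.

\subsection{The harmonics}

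By \Eqref{eq:sk}, $|\Psi_k|\leq|\Pi_{|k|}|$. For $|d|<1/2$, \Eqref{eq:Pi} shows that $\sum_ke^{\rmi\omega k}\Psi_k(\omega)$ converges locally uniformly for $\omega\neq0$. It is therefore the continuous version of $\sS_{\mathrm c}$.

Now scale the filter by $\epsilon$ and put $\omega=2\pi n+\nu_nx$ and $y=\nu_nk$. As $n\epsilon\to0$ with $y$ fixed, $\omega^2V(k)/2\to|y|^{2H}$. Thus $\Psi_k\to e^{-|y|^{2H}}$ by \Eqref{eq:be}. Equation~\eqref{eq:Pi}, with $\epsilon\omega$ in place of $\omega$, supplies the integrable bound $C\exp[-\kappa\min(|y|^{2H},|y|)]$. Dominated convergence of the Riemann sums gives \Eqref{eq:line}.

\subsection{Low frequencies for $-1<d<1/2$}

Let $0<\omega\leq1$ and let $\|\cdot\|$ be the root mean square norm. Write $g_m=\Pi_me_mu_m$, where $e_m=e^{\rmi\omega P_m}$ and $u_m=e^{\rmi\omega b_m\xi_0}-\chi(\omega b_m)$ are independent. We compare $g_m$ with its linear part through
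\begin{equation}
r_m=g_m-\rmi\omega b_m\xi_0=\Pi_me_m(u_m-\rmi\omega b_m\xi_0)+\rmi\omega b_m\xi_0(\Pi_me_m-1).
\end{equation}
We have $\|u_m-\rmi\omega b_m\xi_0\|\lesssim\omega^2b_m^2$ and $b_m^2\leq V(m+1)$. Also, $|\Pi_m-1|$ and $\|e_m-1\|$ are at most $\omega\sqrt{V(m)}$. For every $d$ this gives
\begin{equation}\label{eq:head}
\|r_m\|\lesssim\omega^2|b_m|\left[\sqrt{V(m)}+\sqrt{V(m+1)}\right].
\end{equation}

To bound differences in $m$, we use $|\Delta^2e^{\rmi x_m}|\leq|\Delta^2x_m|+|\Delta x_m|^2$ and $|\chi'(x)|\leq|x|$. With $\chi_m=\chi(\omega b_m)$,
\begin{equation}
\Delta\Pi_m=\Pi_m(\chi_m-1),\qquad\Delta^2\Pi_m=\Pi_m\left[(1-\chi_m)^2+\chi_m\Delta\chi_m\right].
\end{equation}
Equation~\eqref{eq:coef} and $\m{\xi^4}<\infty$ give $\|\Delta P_m\|\lesssim m^{d-1/2}$, $\|(\Delta P_m)^2\|\lesssim m^{2d-1}$ and $\|\Delta^2P_m\|\lesssim m^{d_+-3/2}$. Set $p_0=p_1=1$ and $p_2=m^{d_+-d}$. For $j=0,1,2$ and $m\geq1$ it follows that
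\begin{align}
\|\Delta^ju_m\|&\lesssim\omega m^{d-j}p_j(1+z_m),\\
\|\Delta^je_m\|&\lesssim m^{-j}p_j(1+z_m)^2,\\
|\Delta^j\Pi_m|&\lesssim m^{-j}(1+z_m)^4|\Pi_m| .
\end{align}
Since $z_m\leq m$, \Eqref{eq:Pi} shows that $(1+z_m)^7|\Pi_m|$ is uniformly bounded. The product rule then gives
\begin{equation}\label{eq:tail}
\|\Delta^jg_m\|+\|\Delta^jr_m\|\lesssim\omega m^{d-j}p_j .
\end{equation}

For a sequence vanishing at negative indices and with summable second differences, define
\begin{equation}
\Lambda[x]=(e^{-\rmi\omega}-1)^{-2}\sum_me^{\rmi\omega m}\Delta^2x_m .
\end{equation}
If $x_m\to0$, summation by parts shows that $\sum_me^{\rmi\omega m}x_m$ converges to $\Lambda[x]$. This applies to $g_m$, locally uniformly in $\omega$, so $\sS_{\mathrm c}=\|\Lambda[g]\|^2$ is continuous. Moreover, $\Lambda[b]=a(e^{\rmi\omega})/(1-e^{\rmi\omega})$, so the linear part has norm asymptotic to $\sqrt{\sS_w}$. It remains to show that $\|\Lambda[r]\|=o(\omega^{-d})$.

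Let $h=d+1/2$ for $d>-1/2$ and $h=1/4$ otherwise, so that $V(m)\lesssim m^{2h}$. Split $r_m$ with a smooth cutoff equal to one for $m\leq K$ and zero for $m\geq2K$, whose $j$th differences are $O(K^{-j})$. We sum the first part directly with \Eqref{eq:head} and apply \Eqref{eq:tail} to the second part, obtaining
\begin{equation}
\|\Lambda[r]\|\lesssim\omega^2K^{1+d+h}+\omega^{-1}K^{d_+-1}.
\end{equation}
With $K=L\omega^{\min(d,0)-1}$ and $L\geq1$, this becomes
\begin{equation}
\omega^d\|\Lambda[r]\|\lesssim L^{1+d+h}\omega^\beta+L^{d_+-1},\qquad
\beta=\begin{cases}
\frac12-d,&0\leq d<\frac12,\\
\frac12+\frac12d+2d^2,&-\frac12<d<0,\\
\frac34+\frac54d+d^2,&-1<d\leq-\frac12 .
\end{cases}
\end{equation}
In each case $\beta>0$. Letting $\omega\to0$ and then $L\to\infty$ proves \Eqref{eq:low} for $-1<\alpha<2$.

\subsection{Low frequencies for $d\leq-1$}

Now $b$ is summable and $V$ is bounded. Since $\|g_m\|\leq\omega|b_m|$, the series in \Eqref{eq:Sc} converges absolutely and $\sS_{\mathrm c}$ is continuous. For each $m$,
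\begin{equation}
\omega^{-2}r_m\to-\tfrac12b_m^2(\xi_0^2-1)-b_m\xi_0P_m
\end{equation}
in mean square, and $\omega^{-2}\|r_m\|\lesssim|b_m|$ by \Eqref{eq:head}. Dominated convergence gives
\begin{equation}\label{eq:second}
\sum_me^{\rmi\omega m}g_m=\rmi\omega\xi_0b(e^{\rmi\omega})-\omega^2\Big[\tfrac12B_0(\xi_0^2-1)+\xi_0\sum_mb_mP_m\Big]+o(\omega^2).
\end{equation}
The first term has norm asymptotic to $|G(1)|\omega^{-d}$. It dominates for $d>-2$, which proves \Eqref{eq:low} for $2\leq\alpha<4$.

For $d\leq-2$, the first term equals $\omega^2G_*\xi_0+o(\omega^2)$. Since $b(1)=0$, we also have $\sum_mb_mP_m=\sum_{l\geq1}B_l\xi_{-l}$. This variable has zero mean and is independent of $\xi_0$, so the mean square of \Eqref{eq:second} gives \Eqref{eq:floor}. Finally, $B_0+2\sum_{l\geq1}B_l=b(1)^2=0$ and $B_0>0$. Hence some $B_l$ with $l\geq1$ is nonzero, and the limit is strictly positive.

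\end{document}
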